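\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathscr K}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The $p$-adic Kakeya problem for analytic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how far the lines in the $p$-adic Kakeya theorem may be bent. The least Hausdorff dimension of a Kakeya set in $\QQ_p^n$ made of entire curves of hyper-order at most $\rho$ is exactly $1+(n-1)/(1+\rho)$. For arcs of a fixed length on curves with radius of convergence $R$, the least Minkowski and packing dimensions are $n-(n-1+o(1))\log\log R/\log R$. In particular, analytic germs, including germs of algebraic curves of any genus, force full packing dimension.
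\end{abstract}

\maketitle

\section{Introduction}

A Kakeya set is a bounded set that contains a unit segment in every direction. Besicovitch showed that such a set in $\RR^n$, $n\geqslant2$, can have measure zero, and the Kakeya conjecture predicts that its dimension is nevertheless $n$. Wang--Zahl~\cite{WZ} proved this for $n=3$, and a proof for $n=4$ appears in the preprint~\cite{OAI}. The analogue over finite fields is due to Dvir~\cite{Dvi}. Over $\QQ_p$, Arsovski~\cite{Ars} proved that Kakeya sets have full Hausdorff and Minkowski dimension for every $n$. His bounds were sharpened by Dhar~\cite{Dha,Dha2} and carried over to $\FF_q(\!(t)\!)$ by Salvatore~\cite{Sal}.

A direction is a point of the hyperplane at infinity, so the Kakeya condition asks for a piece of a line through each point of a hyperplane. Ellenberg--Oberlin--Tao~\cite{EOT} showed that over finite fields the lines may be replaced by algebraic curves of bounded degree. Over $\QQ_p$, Lou~\cite{Lou} recently extended Arsovski's theorem to polynomial curves of a fixed degree. He used a construction of Nadjimzadah~\cite{Nad} that lifts such curves to lines in a larger space.

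In this article we treat arbitrary analytic curves, for which the answer depends on how fast their Taylor coefficients decay. Fix a prime $p$ and an integer $n\geqslant 2$.

\begin{definition}\label{def:kakeya}
Let $\mathcal F\subseteq\QQ_p[[x]]^{n-1}$ be a class of power series converging on $\ZZ_p$. A set $\KK\subseteq\QQ_p^n$ is a \emph{Kakeya set for $\mathcal F$} if there is a set $W\subseteq \QQ_p^{n-1}$ of positive outer measure with the following property. For every $w\in W$ there is $\gamma_w\in\mathcal F$ such that $\gamma_w(0)=w$ and
\[\{x\in\ZZ_p : (x,\gamma_w(x))\in\KK\}\]
has positive outer measure. If this outer measure is always at least $\varepsilon$, we call $\KK$ an \emph{$\varepsilon$-Kakeya set for $\mathcal F$}.
\end{definition}

Nothing is assumed about the dependence of $\gamma_w$ on $w$. The map $(x,y)\mapsto(1/x,y/x)$ sends the line $y=wx+b$ to the graph of $w+bx$. After a translation, it therefore turns an ordinary Kakeya set into a Kakeya set for linear polynomials, and it does not change the dimension.

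For an entire series $\gamma=\sum a_ix^i$, put $\|\gamma\|_r=\max_i|a_i|_pr^i$. The \emph{hyper-order} of $\gamma$ is
\[\limsup_{r\to\infty}\frac{\log^+\log^+\log^+\|\gamma\|_r}{\log r}\in[0,\infty].\]
Polynomials, and all entire series of finite order, have hyper-order zero.

\begin{theorem}\label{thm:H}
Let $\rho\in[0,\infty]$. The least Hausdorff dimension of a Kakeya set in $\QQ_p^n$ for the entire series of hyper-order at most $\rho$ is
\[1+\frac{n-1}{1+\rho}.\]
\end{theorem}

The main theorem of~\cite{Ars} is contained in the case $\rho=0$. The Minkowski and packing dimensions behave differently. They stay close to $n$ even when the radius of convergence is finite.

\begin{theorem}\label{thm:M}
Let $0<\varepsilon\leqslant1/2$, and put $\Lambda=\log(\varepsilon^{-1}\log R)$. The infimum of the dimensions of the bounded $\varepsilon$-Kakeya sets in $\QQ_p^n$ for the series converging on $|x|_p\leqslant R$ is
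\[n-(n-1+o(1))\,\frac{\Lambda}{\Lambda+\log R}\qquad(R\to\infty),\]
uniformly in $\varepsilon$. This holds for the lower Minkowski, upper Minkowski and packing dimensions.
\end{theorem}

\begin{corollary}\label{cor:germ}
Every Kakeya set for the class of all entire series has packing dimension $n$. So does every set $\KK\subseteq\QQ_p^n$ with the following property. For each $w$ in a set of positive outer measure, there is a series $\gamma_w$ with positive radius of convergence such that $\gamma_w(0)=w$ and $(x,\gamma_w(x))\in\KK$ for all sufficiently small $x\ne0$.
\end{corollary}

\begin{remark}
By theorem~\ref{thm:H} and corollary~\ref{cor:germ}, a Kakeya set of entire curves can have Hausdorff dimension $1$, although its packing dimension must be $n$. Smoothness does not suffice in the corollary. For $w\in\ZZ_p^{n-1}$, let $\gamma_w(x)$ consist of the first $v_p(x)^2$ digits of $w$. These curves are smooth, and their punctured graphs lie on countably many lines. Keleti~\cite{Kel} gave a similar example over $\RR$.
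\end{remark}

\begin{remark}
Corollary~\ref{cor:germ} applies to algebraic curves of any degree and genus that cross a hyperplane transversally. It is thus a $p$-adic counterpart, for packing dimension, of the theorem of~\cite{EOT}. We do not know whether algebraic curves of positive genus force full Hausdorff dimension. We also do not determine the infimum in theorem~\ref{thm:M} for a fixed $R$.
\end{remark}

Modulo $p^k$, a series with radius of convergence $p^j$ is a polynomial of degree about $k/j$. It lifts to lines in dimension $D\approx(n-1)k/j$. The Kakeya bound for lines loses a factor of about $k^D$, and in fixed dimension this power of $k$ is necessary~\cite{Dha}. For fixed $j$ such a loss is larger than the number of points in $(\ZZ/p^k\ZZ)^n$. Our main step reduces it to about $j^D$. We use Arsovski's discrete valuation polynomial method to attach a rank to a set of lines, in the spirit of~\cite{DD,Dha}. We then pass to shorter and shorter arcs, and at each stage we split off the coordinates of the lift that are no longer needed. The rank of these coordinates is small enough to cancel their share of the loss.

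The exact exponent in theorem~\ref{thm:H} is obtained by alternating this estimate with random projections. The resulting inequality, proposition~\ref{prop:harnack}, resembles the Harnack inequality for the reciprocal of the dimension under a holomorphic motion~\cite{Ast,FRY}, although our curves are allowed to cross.

\section{Proof}

Let $d=n-1$. Let $\A=\ZZ_p[[t]]^d$; its elements are $1$-Lipschitz maps $p\ZZ_p\to\ZZ_p^d$. A ball of \emph{depth} $c$ is a closed ball of radius $p^{-c}$. The \emph{density} of a set in a ball is its relative Haar measure.

\begin{definition}
Let $E\subseteq\ZZ_p\times\ZZ_p^d$ be a union of balls of depth $k$, and write $\#E$ for their number. A curve $\gamma\in\A$ is \emph{$\lambda$-rich} on a ball $I\subseteq p\ZZ_p$ if $\{t\in I:(t,\gamma(t))\in E\}$ has density at least $\lambda$ in $I$.
\end{definition}

All our lower bounds follow from the next theorem.

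\begin{theorem}\label{thm:Q}
For all $d\geqslant1$ and $\eta>0$ there is $j_0=j_0(p,d,\eta)$ with the following property. Let $j\geqslant j_0$, $0<\lambda\leqslant1$ and $j/\lambda\leqslant\sqrt k$. Let $I\subseteq p\ZZ_p$ be a ball of depth $j$, and let $t_0\in I$. If the curves that are $\lambda$-rich on $I$ take at least $V$ values modulo $p^k$ at $t_0$, then
\[\#E\geqslant p^k\,V\,(\lambda/j)^{(1+\eta)dk/j}.\]
\end{theorem}

We first derive a version that remains sharp when $\lambda$ is exponentially small in $j$. In the next two statements $k\to\infty$ along a sequence. The numbers $p,d,\beta,\beta',\theta,\rho$ are fixed, and everything else may depend on $k$. A \emph{measure} means a finitely supported probability measure on $\A$. We say that $\nu$ is \emph{$\beta$-spread} at $t$ if
\[\nu\{\gamma:\gamma(t)\equiv y \bmod p^b\}\leqslant p^{-\beta b+o(k)}\]
uniformly in $y$ and in $0\leqslant b\leqslant k$. The following proof uses the energy computation of Marstrand and Kaufman; see~\cite[Chapter~9]{Mat}.

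\begin{lemma}\label{lem:spread}
Let $I\subseteq p\ZZ_p$ have depth $c$, where $c\to\infty$ and $c=o(\log k)$. Let $G\subseteq I$ have density at least $p^{-(\theta+o(1))c}$, and let $0<\beta'<(1-\theta)\beta$. If $\nu$ is $\beta$-spread at some $t_0\in I$, then some measure supported in the support of $\nu$ is $\beta'$-spread at some point of $G$.
\end{lemma}

\begin{proof}
Let the integer $J\leqslant c$ tend to infinity so slowly that the term $o(k)$ in the hypothesis is $o(k/J)$. Consider the scales $b=\lfloor ik/J\rfloor$ with $1\leqslant i\leqslant J$. Let $H_{t,b}$ be the set of classes $y$ modulo $p^b$ with $\nu\{\gamma(t)\equiv y\}>p^{-\beta'b}$. It has at most $p^{\beta'b}$ elements and depends only on $t$ modulo $p^b$. Suppose that, for some $t\in G$, the curves with $\gamma(t)\notin H_{t,b}$ at all these scales have mass at least $1/2$. Then conditioning on these curves gives the required measure.

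Suppose that this fails for infinitely many $k$. For each such $k$ there is a scale $b$ such that $\nu\{\gamma(t)\in H_{t,b}\}\geqslant1/(2J)$ on at least a fraction $1/J$ of $G$. Fix positive integers $D,N$ and $\eta>0$ with
\[D/N\leqslant\beta,\qquad \beta'<(1-(1+\eta)\theta)D/N.\]
Let $\lambda$ be $(2J)^{-N-1}$ times the density of $G$, so that $\lambda\geqslant p^{-(\theta+o(1))c}$. Call $(\gamma_1,\dots,\gamma_N)$ \emph{good} if the set of $t$ for which every $\gamma_i(t)$ lies in $H_{t,b}$ has density at least $\lambda$ in $I$. The $\nu^N$-average of this density is at least $2\lambda$, so the good tuples have mass at least $\lambda$.

Let $\Pi:\ZZ_p^{dN}\to\ZZ_p^D$ be a Haar-random linear map. It sends a vector of valuation $a\leqslant b$ to zero modulo $p^b$ with probability $p^{-D(b-a)}$. Hence the images under $\Pi$ of two independent random tuples agree modulo $p^b$ at $t_0$ with probability at most
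\[\sum_{a=0}^b p^{-N\beta a+o(b)}p^{-D(b-a)}\leqslant p^{-Db+o(b)}.\]
Fix a $\Pi$ for which this bound holds. By Cauchy--Schwarz, the images of the good tuples take at least $\lambda^2p^{Db-o(b)}=p^{Db-o(b)}$ values modulo $p^b$ at $t_0$. They are $\lambda$-rich on $I$ for the set with slices $\Pi(H_{t,b}^N)$, which consists of at most $p^{b+N\beta'b}$ balls of depth $b$. Since $c/\lambda=b^{o(1)}$, theorem~\ref{thm:Q} applies with $(D,b,c)$ in place of $(d,k,j)$. It gives $N\beta'\geqslant D-(1+\eta)\theta D-o(1)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:harnack}
Let $0<\beta\leqslant d$ and $0\leqslant\rho<\infty$. Suppose that $j\to\infty$, $j=o(\log k)$ and $\lambda\geqslant p^{-(\rho+o(1))j}$. If a measure $\nu$ is $\beta$-spread at $0$ and is supported on curves that are $\lambda$-rich on $p^j\ZZ_p$, then
\[\#E\geqslant p^{(1+\beta/(1+\rho)-o(1))k}.\]
\end{proposition}

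\begin{proof}
Fix $\rho'>\rho$ and an integer $M>\rho'+1$. Put $u=\lfloor\rho'j/M\rfloor$ and $\delta_m=p^{-(M-m)u}$, so that $\delta_0\leqslant\lambda/2$ for large $k$. Divide $I_0=p^j\ZZ_p$ into balls of depth $Mj$. Each curve is $\lambda/2$-rich on at least a fraction $\lambda/2$ of them. There are at most $2^{p^{Mj}}=p^{o(k)}$ sets of such balls, and conditioning on a set of mass $p^{-o(k)}$ keeps $\nu$ spread. We may therefore assume that there is a union $G$ of such balls, of density exactly $\delta_0$ in $I_0$, on each of which all the curves are $\lambda/2$-rich.

We construct balls $I_0\supseteq\dots\supseteq I_M$ such that:
\begin{itemize}
\item the depth of $I_m$ lies between $j+m(u-1)$ and $Mj$;
\item the density of $G$ in $I_m$ lies in $[\delta_m,p\delta_m)$;
\item some measure on our curves is $\beta_m$-spread at a point $t_m\in I_m$, where $\beta_0=\beta$.
\end{itemize}
Given $I_m$ with $m<M$, consider the maximal balls in $I_m$ in which $G$ has density at least $\delta_{m+1}$. They cover $G\cap I_m$ and have depth at most $Mj$. They are proper subsets of $I_m$, so by maximality $G$ has density less than $p\delta_{m+1}$ in each of them. Their union therefore has density between $p^{-u-1}$ and $p^{1-u}$ in $I_m$. The upper bound shows that each is deeper than $I_m$ by at least $u-1$. The lower bound lets us apply lemma~\ref{lem:spread} to their union with $\theta=\rho'/(M+m\rho')$. This gives $t_{m+1}$ and $I_{m+1}$, for any fixed positive $\beta_{m+1}<(1-\theta)\beta_m$. Thus $\beta_M$ can be taken arbitrarily close to
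\[\beta\prod_{m=0}^{M-1}\frac{M+(m-1)\rho'}{M+m\rho'}=\beta\,\frac{M-\rho'}{M+(M-1)\rho'}.\]

Since $\delta_M=1$, the ball of depth $Mj$ around $t_M$ lies in $G$. Theorem~\ref{thm:Q} on this ball, with $\eta=1$, gives $\#E\geqslant p^{(1+\beta_M-2d\rho'/M-o(1))k}$. Now let $M\to\infty$ and $\rho'\to\rho$.
\end{proof}

\begin{proof}[Proof that theorem~\ref{thm:Q} implies the lower bound in theorem~\ref{thm:H}]
The first coordinate of $\KK$ ranges over a set of positive outer measure, which settles $\rho=\infty$. Let $\rho<\infty$, and fix $\rho'>\rho$ and $a>1$. By countable subadditivity, we may shrink $W$ and find $\varepsilon,r_0>0$ such that $\KK$ is an $\varepsilon$-Kakeya set and
\[\log_p\|\gamma_w\|_r\leqslant\exp(r^{\rho'})\qquad(w\in W,\ r\geqslant r_0).\]

Put $k_l=\lfloor a^l\rfloor$. Cover $\KK$ by balls of depth at least $k_{l_0}$, with $l_0$ large. Let $U_l$ be the union of the balls whose depth lies in $[k_l,k_{l+1})$, and let $N_l$ be their number. For each $w\in W$ there is $l\geqslant l_0$ such that $\{x\in\ZZ_p:(x,\gamma_w(x))\in U_l\}$ has measure at least $l^{-a}$. Some value of $l$ serves a set $W'\subseteq W$ of outer measure at least $l^{-2}$.

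Let $k=k_l$ and $\mu=\lceil\sqrt k\rceil$, and let $j$ be the largest integer with $p^{j\rho'}\leqslant\frac12\log k$. Then $j\sim(\log_pl)/\rho'$, and the curves $p^\mu\gamma_w(p^{-j}t)$ belong to $\A$. Let $E$ be the union of the balls of depth $k$ in $\ZZ_p^n$ that meet the image of $U_l$ under $(x,y)\mapsto(p^jx,p^\mu y)$. We have $\#E\leqslant N_l$. The curves with $w\in W'$ are $\lambda$-rich on $p^j\ZZ_p$, where $\lambda=l^{-a}=p^{-(a\rho'+o(1))j}$.

Choose one $w$ in each of the at least $l^{-2}p^{dk}$ balls of depth $k$ that meet $W'$. The uniform measure on the corresponding curves is $d$-spread at $0$. By proposition~\ref{prop:harnack},
\[N_l\geqslant p^{(1+d/(1+a\rho')-o(1))k}\qquad(l_0\to\infty).\]
These $N_l$ balls have radii at least $p^{-a(k+1)}$. Hence $\KK$ has Hausdorff dimension at least $(1+d/(1+a\rho'))/a$. Let $a\to1$ and $\rho'\to\rho$.
\end{proof}

\begin{proof}[Proof that theorem~\ref{thm:Q} implies the lower bound in theorem~\ref{thm:M}]
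If $\KK$ has packing dimension less than $s$, it is covered by an increasing sequence of compact sets of upper Minkowski dimension less than $s$. One of these is an $\varepsilon/2$-Kakeya set. So it suffices to bound the lower Minkowski dimension of an $\varepsilon/2$-Kakeya set.

Let $j=\lfloor\log_pR\rfloor$. After shrinking $W$, there is a single $\mu\geqslant0$ such that all the curves $p^\mu\gamma_w(p^{-j}t)$ belong to $\A$. As in the previous proof, a cover by balls of depth $k$ gives a set $E$ for which these curves are $\varepsilon/2$-rich on $p^j\ZZ_p$. If $k$ is large enough in terms of all the other data, it also gives a measure that is $d$-spread at $0$.

It is enough to treat a sequence of such sets along which $j\to\infty$ and $j^{-1}\log_p(j/\varepsilon)$ tends to some $\rho\in[0,\infty]$. Note that $j^{-1}\log_p(j/\varepsilon)\sim\Lambda/\log R$. If $\rho=0$, theorem~\ref{thm:Q} bounds the dimension below by $n-(d+o(1))\Lambda/\log R$. If $0<\rho<\infty$, proposition~\ref{prop:harnack} bounds it below by $1+d/(1+\rho)-o(1)$. If $\rho=\infty$, the trivial bound $1$ suffices.
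\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:germ}]
The bound just proved for packing dimension did not use boundedness. For entire series, shrink $W$ so that $\KK$ is an $\varepsilon$-Kakeya set for some $\varepsilon$, and let $R\to\infty$. For germs, shrink $W$ so that the hypotheses hold on a common disc. Given any $R$, a dilation of the first coordinate then turns $\KK$ into a $1/2$-Kakeya set for the series converging on $|x|_p\leqslant R$.
\end{proof}

We now turn to theorem~\ref{thm:Q}. Let $\PP=\FF_p[[S,T]]$, and let $\ord g$ be the least total degree of a term of $g\in\PP$. This is a discrete valuation. Let $\OO$ be its valuation ring in the fraction field of $\PP$, so that $S$ is a uniformizer.

A \emph{line} in $\ZZ_p^D$ is a map $\ell(s)=\tau+s\sigma$ with $\tau,\sigma\in\ZZ_p^D$. We attach to it the point
\[Y(\ell)=\big((1+S)^{\tau_i}(1+T)^{\sigma_i}\big)_{1\leqslant i\leqslant D}\in\PP^D.\]
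For a set $\LL$ of lines and a real number $v>0$, consider the functions
\[\LL\to\OO/\{g:\ord g\geqslant v\},\qquad \ell\mapsto f(Y(\ell)),\qquad f\in\OO[Y_1,\dots,Y_D].\]
They form an $\OO$-module. Its least number of generators is the \emph{rank} $r_v(\LL)$.

Since the characteristic is $p$,
\begin{equation}\label{eq:frob}
\ell\equiv\ell'\bmod p^b\quad\Longrightarrow\quad Y(\ell)\equiv Y(\ell')\bmod S^{p^b}\OO.
\end{equation}
So for $v\leqslant p^b$ the rank depends only on the classes of the lines modulo $p^b$, and it is at most the number of these classes. The module is spanned by the functions $(1+S)^{m\cdot\tau}(1+T)^{m\cdot\sigma}$ with $m\in\ZZ_p^D$. Hence the rank is invariant under affine automorphisms of $\ZZ_p^D$. Passing to a submodule or a quotient does not increase the number of generators, so the rank is monotone in $\LL$ and satisfies
\[r_v(\LL\cup\LL')\leqslant r_v(\LL)+r_v(\LL'),\qquad r_v(\LL\times\LL')\leqslant r_v(\LL)\,r_v(\LL').\]

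A \emph{minor} of size $r$ is the determinant of $r$ monomials in $Y$ evaluated at $r$ lines. It is an element of $\PP$. The rank $r_v(\LL)$ counts the elementary divisors of order less than $v$ of the matrix of monomials on $\LL$. By~\eqref{eq:frob}, finitely many rows and columns suffice here. The Smith normal form therefore gives two facts.
\begin{itemize}
\item[(R1)] If $r=r_v(\LL)\geqslant1$, some minor of size $r$ with rows in $\LL$ has order less than $rv$.
\item[(R2)] A minor that has $r'$ of its rows in $\LL$ has order at least $v(r'-r_v(\LL))$.
\end{itemize}

Our first lemma compares a set of lines with its restrictions to smaller balls. The inequality~\eqref{eq:SZ} in its proof is a variant of the discrete valuation Schwartz--Zippel lemma of~\cite{Ars}.

\begin{lemma}[Restriction]\label{lem:restrict}
Let $\LL_x\subseteq\LL$ for $0\leqslant x<p^c$, and suppose that each line of $\LL$ belongs to at least $\lambda p^c$ of these sets. Let $\LL_x'$ consist of the lines $s\mapsto\ell(x+p^cs)$ with $\ell\in\LL_x$. If $v'\geqslant2(c+1)v/\lambda$, then
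\[r_v(\LL)\leqslant\frac2\lambda\avg_x r_{v'}(\LL_x').\]
\end{lemma}

\begin{proof}
For nonzero $g\in\PP$, let $g_x$ be obtained by substituting $(1+S)^x(1+T)^{p^c}$ for $1+T$. We claim that
\begin{equation}\label{eq:SZ}
\avg_x\,\ord g_x\leqslant(c+1)\ord g.
\end{equation}
By Weierstrass preparation, $g$ is the product of a unit, a power of $S$, and factors $T-\alpha$, where $\alpha$ is algebraic over $\FF_p(\!(S)\!)$ and $\ord\alpha>0$. We extend $\ord$ to these factors as the Gauss valuation. It suffices to treat one factor $g=T-\alpha$. With $T_x=(1+S)^x-1$, we have
\[\ord g=\min(\ord\alpha,1),\qquad \ord g_x=\min(\ord(T_x-\alpha),p^c).\]
If $\ord\alpha<1$, these are equal. Otherwise $\ord g=1$, and we use $\ord(T_x-T_{x'})=p^{v_p(x-x')}$. For $1\leqslant b\leqslant c$, this shows that the $x$ with $\ord(T_x-\alpha)>p^{b-1}$ lie in one class modulo $p^b$. Hence
\[\avg_x\,\ord g_x\leqslant1+\sum_{b=1}^c(p^b-p^{b-1})p^{-b}\leqslant c+1,\]
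which proves~\eqref{eq:SZ}.

Now let $r=r_v(\LL)\geqslant1$, and let $g$ be the minor given by (R1). Then $g_x$ is a minor for the restricted lines. On average, at least $\lambda r$ of its rows lie in $\LL'_x$. By (R2) and~\eqref{eq:SZ},
\[v'\Big(\lambda r-\avg_x r_{v'}(\LL'_x)\Big)\leqslant(c+1)rv\leqslant v'\lambda r/2.\qedhere\]
\end{proof}

Next we estimate the rank from both sides. Part (a) applies the determinant method of Bombieri--Pila~\cite{BP} and Heath-Brown~\cite{HB} at many scales at once. Part (b) is the Vandermonde computation of Arsovski, as in~\cite{Dha}. The factor $1/B$ in (a) will cancel the factor $1/K$ in (b).

\begin{lemma}\label{lem:rank}
Let $\LL$ be a set of lines in $\ZZ_p^N$, and let $B,K,h$ be positive integers.
\begin{itemize}
\item[(a)] If $\LL$ meets at most $p^{bN}$ classes modulo $p^b$ for each $1\leqslant b\leqslant B$, then
\[r_v(\LL)\leqslant\Big(3p^B+\frac{6v}{NB}\Big)^N.\]
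\item[(b)] Suppose that $2NKh\leqslant v\leqslant p^K$. If the points $\ell(0)$, $\ell\in\LL$, include $r$ distinct elements of a translate of $\{0,\dots,h-1\}^N$ in $(\ZZ/p^K\ZZ)^N$, then $r_v(\LL)\geqslant r/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $r=r_v(\LL)\geqslant1$, and take the minor given by (R1). For each class $\kappa$ of $\LL$ modulo $p^b$, let $Y_\kappa$ be the point attached to one of its lines. Summing over these classes, put
\[V_b=\bigoplus_\kappa\OO\big[(Y-Y_\kappa)/S^{p^b}\big],\qquad V_b'=\bigoplus_\kappa\OO\big[(Y-Y_\kappa)/S^{p^{b-1}}\big].\]
The module $V_0$ contains all monomials. By~\eqref{eq:frob}, evaluation at the $r$ lines of the minor factors through $\OO$-linear maps
\[V_0\to V_1'\subseteq V_1\to V_2'\subseteq\dots\subseteq V_B\to\OO^r,\]
where $V_{b-1}\to V_b'$ copies the polynomial of each class to its subclasses. The inclusion $V_b'\subseteq V_b$ is diagonal in the monomial bases, which are indexed by pairs $(\kappa,\alpha)$ with $\alpha\in\ZZ_{\geqslant0}^N$. Its entries have order $(p^b-p^{b-1})|\alpha|\geqslant p^b|\alpha|/2$.

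Consider $r$ distinct pairs, and let $N\mu$ be the average of $|\alpha|$ over them. For $0<z<1$, convexity gives
\[rz^{N\mu}\leqslant\sum z^{|\alpha|}\leqslant p^{bN}(1-z)^{-N}.\]
Letting $z\to\mu/(\mu+1)$, we get $r^{1/N}\leqslant3p^b(\mu+1)$. So every entry of the $r$th exterior power of the inclusion has order at least $\frac12rN(\frac13r^{1/N}-p^b)$. Composing the exterior powers gives
\[rv>\tfrac12rNB\big(\tfrac13r^{1/N}-p^B\big),\]
which implies (a).

(b) We may translate, and we may change lines modulo $p^K$. So assume that the $r$ points $\tau=\ell(0)$ lie in $\{0,\dots,h-1\}^N$. For each of them put
\[f_\tau(Y)=\prod_{i=1}^N\ \prod_{0\leqslant a<\tau_i}\big(Y_i-(1+S)^a\big).\]
Evaluate these $r$ polynomials at the $r$ lines, and set $T=0$. The entry of $f_\tau$ at $\tau'$ vanishes unless $\tau'_i\geqslant\tau_i$ for all $i$, so the matrix is triangular. Its diagonal entries have order
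\[\sum_{i=1}^N\sum_{a=1}^{\tau_i}p^{v_p(a)}\leqslant NKh\leqslant v/2.\]
Setting $T=0$ cannot decrease the order, so the original determinant has order at most $rv/2$. It is a $\PP$-linear combination of minors with the same rows, and one of these also has order at most $rv/2$. Now apply (R2).
\end{proof}

We use the lift of Nadjimzadah~\cite{Nad} in the following form. Let $P_e\cong\ZZ_p^{de}$ be the module of polynomials in $\ZZ_p[z]^d$ of degree less than $e$. Let $\Gamma\subseteq P_{e+1}$, and let $I=x+p^c\ZZ_p$ be a ball with a marked center $x$. Define $\LL_e(\Gamma,I)$ to be the set of all lines in $P_e$ of the form
\[s\mapsto\gamma(z)+(x+p^cs-z)\varphi(z),\qquad\gamma\in\Gamma,\quad\varphi\in P_e.\]
The only constraint on $\varphi$ is that the terms of degree $e$ cancel. Restricting these lines as in lemma~\ref{lem:restrict} gives the sets $\LL_e(\Gamma,I')$ for sub-balls $I'$ of $I$. Their values at $s=0$ are all the $\tau\in P_e$ with $\tau(x)=\gamma(x)$ for some $\gamma\in\Gamma$.

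\begin{lemma}[Lowering the degree]\label{lem:split}
Let the members of $\Gamma\subseteq P_{e+1}$ be congruent to one another modulo $p^B$, and let $I$ have depth $c$. Let $1\leqslant e'<e$ and $1\leqslant B'\leqslant B$, and put $N=d(e-e')$. Then there is $\Gamma'\subseteq P_{e'+1}$ such that
\[r_v(\LL_e(\Gamma,I))\leqslant p^{dB'}\Big(3p^B+\frac{6v}{NB}\Big)^Nr_v(\LL_{e'}(\Gamma',I)).\]
The members of $\Gamma'$ are congruent to one another modulo $p^{B'}$, and each agrees on $I$ with a member of $\Gamma$ modulo $p^{ce'}$.
\end{lemma}

\begin{proof}
Write $\gamma=\sum\gamma_i(z-x)^i$ and $\varphi=\sum\varphi_i(z-x)^i$. In this basis a lifted line has the coordinates
\[\gamma_i-\varphi_{i-1}+p^cs\,\varphi_i\in\ZZ_p^d\qquad(0\leqslant i<e),\]
where $\varphi_{-1}=0$ and $\varphi_{e-1}=\gamma_e$. The rank of $\LL_e(\Gamma,I)$ is at most the product of the ranks of its projections to the coordinates $i\geqslant e'$ and $i<e'$.

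Modulo $p^b$ with $b\leqslant B$, the $\gamma_i$ are fixed. The first projection is then determined by $\varphi_{e'-1},\dots,\varphi_{e-2}$, so it meets at most $p^{bN}$ classes. Lemma~\ref{lem:rank}(a) bounds its rank.

The second projection consists of lifts to $P_{e'}$ of the polynomials
\[\sum_{i<e'}\gamma_i(z-x)^i+\varphi_{e'-1}(z-x)^{e'}.\]
Each of these agrees with $\gamma$ on $I$ modulo $p^{ce'}$. They fall into at most $p^{dB'}$ classes modulo $p^{B'}$. Let $\Gamma'$ be a class whose lift has the largest rank.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:Q}]
Let $L\geqslant2$ be a large integer, and let $j_0$ be large in terms of $L$. Note that $k\geqslant j^2\geqslant j_0^2$. Implied constants may depend on $p$ and $d$. Put
\[B_0=\lceil k/L\rceil,\qquad K=k+B_0,\qquad q=p^K.\]
Multiply the curves, and the last $d$ coordinates of $E$, by $p^{B_0}$. The curves are now zero modulo $p^{B_0}$, and richness from now on refers to the rescaled set, which is a union of balls of depth $K$. For a ball $J\subseteq I$, let $a(J)$ be the average over $t\in J$ of the number of classes modulo $q$ in the slice of this set at $t$. Then $a(I)\leqslant p^{j-k}\#E$.

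Put $c_m=\min(jL^m,K)$, and let $M$ be the first index with $c_M=K$. Define
\[e_m=\lceil K/c_m\rceil,\qquad\lambda_m=2^{-m}\lambda\qquad(0\leqslant m\leqslant M).\]
Put $v_M=q$, and for $1\leqslant m\leqslant M$ put
\[B_m=e_m,\qquad N_m=d(e_{m-1}-e_m),\qquad v_{m-1}=\frac{\lambda_m}{2c_m}\,v_m.\]
Let $D=de_0$. The $e_m$ decrease strictly to $e_M=1$, so $\sum N_m=D-d$. The $B_m$ also decrease. Since $M=O(\log k)$, we have $v_0=q\exp(-O(\log^2k))$, and in particular
\begin{equation}\label{eq:large}
p^{B_0}\leqslant v_0/(4DK).
\end{equation}

Let $Q_m$ be the least number such that
\[r_{v_m}(\LL_{e_m}(\Gamma,J))\leqslant Q_m\,a(J)\]
for every marked ball $J\subseteq I$ of depth $c_m$, and every $\Gamma\subseteq P_{e_m+1}$ whose members are $\lambda_m$-rich on $J$ and congruent to one another modulo $p^{B_m}$.

For $m=M$, the lift of $\gamma$ is the constant line $\gamma(x)$ modulo $q$, and $\gamma(x)$ lies in the slice at the center $x$ of $J$. Hence $Q_M\leqslant1$. A curve that is $\lambda_{m-1}$-rich on a ball of depth $c_{m-1}$ is $\lambda_m$-rich on at least a fraction $\lambda_m$ of its sub-balls of depth $c_m$. Apply lemma~\ref{lem:restrict} with $c=c_m-c_{m-1}$, and then lemma~\ref{lem:split} on each sub-ball. The second step preserves richness, because $c_me_m\geqslant K$. Using~\eqref{eq:large}, we obtain
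\begin{equation}\label{eq:rec}
Q_{m-1}\leqslant\frac{2}{\lambda_m}\,p^{dB_m}\Big(\frac{9v_m}{N_mB_{m-1}}\Big)^{N_m}Q_m.
\end{equation}

Now mark the center $t_0$ of $I$. Let $\Gamma$ consist of the Taylor polynomials at $t_0$, of degree less than $e_0$, of the rescaled rich curves. They are $\lambda$-rich on $I$, because $je_0\geqslant K$. The values at $s=0$ of the lines in $\LL_{e_0}(\Gamma,I)$ fill at least a fraction $V/q^d$ of $(\ZZ/q\ZZ)^D$. Put $h=\lfloor v_0/(2DK)\rfloor\geqslant v_0/(4DK)$. By averaging, some translate of $\{0,\dots,h-1\}^D$ contains at least $h^DV/q^d$ of these values. Lemma~\ref{lem:rank}(b) gives $h^DV/(2q^d)\leqslant Q_0\,a(I)$. Together with~\eqref{eq:rec}, this yields
\begin{equation}\label{eq:final}
\frac{V}{a(I)}\leqslant2\Big(\frac qh\Big)^d\ \prod_{m=1}^M\frac{2p^{dB_m}}{\lambda_m}\ \prod_{m=1}^M\Big(36\cdot\frac{D}{N_m}\cdot\frac{v_m}{v_0}\cdot\frac{K}{B_{m-1}}\Big)^{N_m}.
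\end{equation}

It remains to take logarithms. We have $N_1\leqslant D$ and $N_m\leqslant de_{m-1}\leqslant2DL^{1-m}$. Also $D\geqslant k/j\geqslant\sqrt k$. So the factors before the last product contribute $O(\log^2k)+O(D)=O(D)$. In the last product,
\[\sum_mN_m\log(36D/N_m)=O\Big(\sum_m\sqrt{DN_m}\Big)=O(D).\]
Write $\Theta=\log(j/\lambda)$. Then $\log(v_m/v_0)\leqslant m\Theta+O_L(m^2)$. Moreover $K/B_0\leqslant L+1$, while for $m\geqslant2$ we have $\log(K/B_{m-1})\leqslant\log c_{m-1}\leqslant\Theta+m\log L$. Hence~\eqref{eq:final} gives
\[\log\frac V{a(I)}\leqslant D\Theta\Big(1+\sum_{m\geqslant2}2(m+1)L^{1-m}\Big)+O_L(D)=\big(1+O(1/L)\big)D\Theta+O_L(D).\]
Finally, $D=(1+O(1/L))dk/j$, and $a(I)\leqslant p^{D-k}\#E$ because $j\leqslant D$. Since $\Theta\geqslant\log j_0$, the theorem follows on choosing first $L$ and then $j_0$ large enough.
\end{proof}

\section{Sharpness}

The examples assign different blocks of digits of $w$ to different ranges of $x$. This idea goes back to Sawyer~\cite{Saw}, and it was used over local fields by Fraser~\cite{Fra}.

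Choose balls $I_l=x_l+p^{c_l}\ZZ_p\subseteq\ZZ_p^\times$, real numbers $j_l\geqslant1$, and integers $0=k_0\leqslant k_1\leqslant\cdots$ tending to infinity. For $w=\sum_iw_ip^i\in\ZZ_p^d$, with digits $w_i\in\{0,\dots,p-1\}^d$, put
\[\gamma_w(x)=\sum_{l\geqslant1}\ \sum_{k_{l-1}\leqslant i<k_l}w_i\,p^i\,(1-x/x_l)^{\lceil i/j_l\rceil}.\]
Then $\gamma_w(0)=w$, and $\gamma_w(x)$ is $1$-Lipschitz in $(x,w)\in\ZZ_p\times\ZZ_p^d$. If $x\in I_l$ and $i$ lies in the $l$th block, the $i$th term has valuation at least $i(1+c_l/j_l)$. So for fixed $x\in I_l$, the number of values of $\gamma_w(x)$ modulo $p^{k_l}$ is at most $p^{dm_l}$, where
\begin{equation}\label{eq:digits}
m_l=\max\Big(k_{l-1},\Big\lceil\frac{j_l}{j_l+c_l}\,k_l\Big\rceil\Big).
\end{equation}
On the disc $|x|_p\leqslant p^j$ with $j\geqslant0$, the same term has norm at most
\begin{equation}\label{eq:norm}
p^{\,j-i(1-j/j_l)}.
\end{equation}

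\begin{proof}[Proof of the upper bound in theorem~\ref{thm:H}]
The case $\rho=0$ is trivial. Otherwise, let $I_1,I_2,\dots$ list all balls in $\ZZ_p^\times$ in order of depth, so that $c_l=\log_pl+O(1)$. Let $k_l=l!$ for $l\geqslant1$. Put $j_l=\max(1,c_l/\rho)$ if $\rho<\infty$, and $j_l=\sqrt{c_l}$ if $\rho=\infty$. Since $j_l\to\infty$, every $\gamma_w$ is entire by~\eqref{eq:norm}.

Suppose that $\rho<\infty$. The terms with $j_l\geqslant j$ have norm at most $p^j$ on $|x|_p\leqslant p^j$. The other terms have $l=O(p^{\rho j})$ and $i<l!$. Hence $\log^+\log^+\|\gamma_w\|_{p^j}=O(jp^{\rho j})$, and $\gamma_w$ has hyper-order at most $\rho$.

Let $\KK$ be the union of the graphs of all the $\gamma_w$ over $\ZZ_p^\times$. It is compact. By~\eqref{eq:digits}, its part over $I_l$ is covered by $p^{(1+d/(1+\rho)+o(1))k_l}$ balls of depth $k_l$. Every $x\in\ZZ_p^\times$ lies in infinitely many $I_l$, so for every $l_0$ the balls with $l\geqslant l_0$ cover $\KK$. Thus $\KK$ has Hausdorff dimension at most $1+d/(1+\rho)$.
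\end{proof}

\begin{proof}[Proof of the upper bound in theorem~\ref{thm:M}]
Let every $j_l$ equal $j=\lceil\log_pR\rceil+1$. By~\eqref{eq:norm}, applied with $j-1$, the series converge on $|x|_p\leqslant R$. If $\varepsilon>1/p$, let $X=\ZZ_p^\times$. Otherwise let $X\subseteq\ZZ_p^\times$ be a ball with measure in $[\varepsilon,p\varepsilon)$. The union $\KK$ of the graphs over $X$ is a compact $\varepsilon$-Kakeya set. Put $u=\log_p(j/\varepsilon)$, so that $u\to\infty$ and $u/j\sim\Lambda/\log R$. It suffices to arrange that $\KK$ has upper Minkowski dimension at most $n-(d-o(1))c/(j+c)$ for some $c\sim u$.

Suppose first that $u\geqslant\sqrt j$. Then $X$ is a ball of depth $c\sim u$. Take every $I_l$ equal to $X$, with the same center. For $x\in X$ and every $k$, the class of $\gamma_w(x)$ modulo $p^k$ depends only on the digits with $i<kj/(j+c)$. This gives the bound.

Suppose now that $u<\sqrt j$, and let $c=\lfloor u-2\log_pu\rfloor$. Then $X$ is a union of $J$ balls of depth $c$, where $1\leqslant J\leqslant pj/u^2$. Let $I_l$ run through these balls cyclically, and let $k_l=\lfloor(1+c/j)^l\rfloor$ for $l\geqslant1$. We have $Jc/j\to0$ as $R\to\infty$. So for every large $k$ and every $x\in X$ there is $l$ with $x\in I_l$ and $(1-o(1))k\leqslant k_l\leqslant k$. By~\eqref{eq:digits}, the number of values of $\gamma_w(x)$ modulo $p^k$ is at most
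\[p^{d(m_l+k-k_l)}\leqslant p^{d(k+1-k_lc/(j+c))},\]
which again gives the bound.
\end{proof}

\end{document}
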